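\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\tor}{{\operatorname{tor}}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
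\renewcommand{\O}{{\mathcal O}}
\newcommand{\proofend}{\hfill$\square$\\ \smallskip}

\title{Surfaces over a finite field with prescribed Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the analog of Gauss' class number one problem for surfaces: over every
finite field there are smooth projective surfaces of Picard number two and
arbitrarily large geometric genus whose Brauer group is trivial. The same holds
with the trivial group replaced by $M\times M$ for any finite abelian group $M$,
and these are all the finite groups which can occur.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $k=\F_q$ of characteristic $p$. By a surface we mean a smooth,
projective, geometrically connected surface $X$ over $k$. Write $\rho(X)$ for the
rank of $\NS(X)$, and put
$$\Reg(X)=\frac{|\det\NS(X)|}{|\NS(X)_\tor|^2},\qquad
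\alpha(X)=\chi(X,\O_X)-1+\dim\Pic_X.$$
Then $\alpha(X)\leq p_g(X)$, with equality if the Picard scheme is reduced.
If $\Br(X)$ is finite, then the Artin-Tate formula
\cite{tate,milne75,milne86} for the second $L$-polynomial $P_2(X,t)$ reads
\begin{equation}\label{AT}
|\Br(X)|\cdot\Reg(X)=q^{\alpha(X)}\lim_{t\to 1/q}\frac{P_2(X,t)}{(1-qt)^{\rho(X)}}.
\end{equation}
This is a class number formula, in which $\Br(X)$ takes the place of the class
group, $\NS(X)$ that of the units, and $q^{\alpha(X)}$ that of the square root of
the discriminant \cite{hindry,griffon}. Gauss conjectured that there are infinitely
many real quadratic fields of class number one. The corresponding problem for
surfaces is whether, over the fixed field $k$, there are surfaces with trivial
Brauer group, bounded Picard number, and $\alpha(X)\to\infty$.

To our knowledge no such family was known over any finite field, even without the
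bound on the Picard number. Hindry-Pacheco \cite{hp}, Griffon \cite{griffon}, and
Ulmer \cite{ulmer} proved in many families that the product \eqref{AT} is
$q^{(1+o(1))\alpha(X)}$, and Griffon-de Wit \cite{gdw} gave a family in which the
Brauer group alone has this size. Surfaces with trivial Brauer group occur in the
theory of Mordell-Weil lattices, see for example \cite{elkies}, but there the
constant field grows with the genus. As for the group structure, Biswas and Creutz
\cite[Cor.\ 1.2]{bc} recently showed for odd $p$ that every finite abelian group of
order prime to $p$ is a subgroup of the Brauer group of an elliptic surface over $k$.

We solve the problem over every finite field, and for every possible group.

\begin{theorem}[\ref{gauss}]
Let $M$ be a finite abelian group. There is a sequence of minimal surfaces $Y$ over
$k$, of Kodaira dimension one and with $\rho(Y)=2$, such that
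$\alpha(Y)\to\infty$,
$$\Br(Y)\cong M\times M,\qquad\text{and}\qquad
\log\Reg(Y)=\alpha(Y)\log q+O(\log\alpha(Y)).$$
\end{theorem}

If the Brauer group of a surface is finite, then it has a non-degenerate alternating
pairing \cite{tate,milne75,feng,cf}. Hence we get:

\begin{corollary}
A finite group is the Brauer group of a surface over the given field $k$ if and
only if it is of the form $M\times M$ with $M$ abelian.
\end{corollary}

The surfaces are models of torsors under a constant elliptic curve. It is known
that passing from a Jacobian to a locally trivial torsor makes the Brauer group
smaller, and that multiple fibers can make it larger \cite{milne82,llr,geisser}.
In Sections 2 and 3 we control both effects exactly:

\begin{theorem}[\ref{mainth}]
Let $B$ be a curve of genus $g\geq 2$ over $k$ with Jacobian $J$ and function
field $K$, and let $E/k$ be an ordinary elliptic curve whose endomorphism ring is
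generated by Frobenius. Assume that $\Hom_k(J,E)=0$ and $\Sha(E/K)\cong(\Z/m)^2$
with $p\nmid m$. Then for every $M$ there is a minimal elliptic surface $Y\to B$ with
$$\Br(Y)\cong M\times M,\quad \rho(Y)=2,\quad\alpha(Y)=g,\quad
\Reg(Y)=\frac{m^2}{|M|^2}.$$
\end{theorem}

Thus one does not have to show that a group vanishes at every prime, but only that
it has two generators at every prime. In Section 4 we achieve this with
Artin-Schreier curves on which Frobenius permutes the character spaces in a single
cycle. These surfaces are irregular, and in Section 5 we give regular examples:

\begin{theorem}[\ref{regular}]
There are minimal surfaces $Y$ over $k$ with $\Br(Y)=0$, $H^1(Y,\O_Y)=0$, and
arbitrarily large geometric genus.
\end{theorem}

The method relies on fibrations without a section. It does not produce elliptic
curves with trivial Tate-Shafarevich group, nor surfaces of general type.

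\medskip

\noindent{\bf Notation:} Curves are smooth, projective, and geometrically connected.
The Frobenius of $k$ is $F$, and the Frobenius endomorphism of $E$ is $\pi$.
For a place $v$ of $K$ we let $K_v$, $\O_v$, $k(v)$ be the completion, its ring of
integers, and its residue field. Cohomology of finite group schemes is flat
cohomology. The Pontrjagin dual of a finite abelian group $S$ is $S^*$.

\section{The main theorem}

Let $B$ be a curve of genus $g\geq2$ over $k$ with Jacobian $J$ and function field $K$.

\begin{theorem}\label{mainth}
Let $E/k$ be an ordinary elliptic curve with $\End(E)=\Z[\pi]$. Assume that
$\Hom_k(J,E)=0$ and $\Sha(E/K)\cong(\Z/m)^2$ with $p\nmid m$. Then for every finite
abelian group $M$ there is a minimal elliptic surface $Y\to B$ of Kodaira dimension
one with
$$\Br(Y)\cong M\times M,\quad \rho(Y)=2,\quad\alpha(Y)=g,\quad
\Reg(Y)=\frac{m^2}{|M|^2}.$$
\end{theorem}

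\subsection{Curves of genus one}
We first recall some facts valid for any elliptic curve $A$ over a global function
field $K$. Let $C$ be a torsor under $A$ with class $\xi\in H^1(K,A)$, let $Y$ be a
regular projective model of $C$, and let $\delta$ and $\delta_v$ be the indices of
$C$ and $C_v=C\times_KK_v$.

By \cite{licht68,licht69}, and \cite{milne72} in characteristic $p$, the index
$\delta_v$ is the order of $\xi$ in $H^1(K_v,A)$, and
\begin{equation}\label{roquette}
\ker(\Br(K_v)\to\Br(C_v))=\tfrac1{\delta_v}\Z/\Z.
\end{equation}
By \cite[\S2]{milne82} we have
\begin{equation}\label{brY}
\Br(Y)=\ker\Big(\Br(C)\to\prod_v\Br(C_v)\Big).
\end{equation}

\begin{lemma}\label{upper}
If $\Sha(A/K)$ is finite and $\xi$ has order $c$, then
$$|\Br(Y)|\leq \frac{|\Sha(A/K)|}{c^2}\prod_v\delta_v^2.$$
\end{lemma}

\proof
The group $\Br(Y)$ is finite by the theorem of Artin and Grothendieck, and Geisser's
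formula \cite[Thm.\ 1.1]{geisser} states that
$$|\Br(Y)|\,a^2\delta^2=|\Sha(A/K)|\prod_va_v\delta_v,$$
where $a$ and $a_v$ are the orders of the cokernels of $\Pic^0(C)\to A(K)$ and
$\Pic^0(C_v)\to A(K_v)$. The second cokernel embeds into the group
\eqref{roquette}, so that $a_v\leq\delta_v$. Moreover $c$ divides $\delta$.
\proofend

For $c\geq1$ and $K'=K$ or $K_v$ consider the Kummer sequence
$$A(K')\stackrel{\kappa_c}{\longrightarrow}H^1(K',A[c])\to H^1(K',A).$$
We call the elements in the image of $\kappa_c$ Kummer classes. The Weil pairing
gives a cup product on $H^1(K',A[c])$ with values in $\Br(K')$. If
$y\in H^1(K_v,A[c])$ has image $\eta\in H^1(K_v,A)$, then
\begin{equation}\label{tatepair}
\inv_v(\kappa_c(P)\cup y)=\pm\langle P,\eta\rangle_v,
\end{equation}
where $\langle\ ,\ \rangle_v$ is the local Tate pairing \cite[I \S3, III \S7]{adt}.
In particular, any two Kummer classes are orthogonal.

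The group $H^1(K',A[c])$ classifies pairs $(C',D)$ of a torsor $C'$ and a class
$D\in\Pic^c_{C'}(K')$. The $A[c]$-torsor attached to $(C',D)$ is the fiber over $D$
of the map $C'\to\Pic^c_{C'}$, $Q\mapsto c[Q]$. The boundary map of the theta group
is the period-index obstruction
$$\Ob:H^1(K',A[c])\to\Br(K').$$
It vanishes on $(C',D)$ if and only if $D$ is the class of a divisor defined over
$K'$, hence it vanishes on Kummer classes, and
\begin{equation}\label{quad}
\Ob(y+y')=\Ob(y)+\Ob(y')\pm y\cup y'.
\end{equation}
See \cite{oneil}, and \cite[\S4.1]{pr} for a treatment which allows $p\mid c$.
An element of $\Br(K)$ which is trivial outside one place is zero. Therefore
\begin{equation}\label{oneplace}
\Ob(y)=0\quad\text{and}\quad y\cup y'=0
\end{equation}
if $y,y'\in H^1(K,A[c])$ are locally Kummer classes outside one and the same place.

\subsection{The surface}
Let $E$ and $m$ be as in Theorem \ref{mainth}. Write $M=\bigoplus_{i=1}^r\Z/n_i$, let
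$n=n_0$ be the exponent of $M$, and put
$$L=n^2,\qquad N=Lm,\qquad Z=E[N]_\red.$$
Thus $Z$ is a finite \'etale subgroup scheme of $E$. In Section 3 we prove:

\begin{proposition}\label{classes}
There are distinct places $v_0,\ldots,v_r$ and classes $x_0,\ldots,x_r\in H^1(K,Z)$,
with images $\theta_i\in H^1(K,E)$, such that:

1) $\theta_i$ is locally trivial outside $v_i$.

2) $\theta_0$ has order $L$ at $v_0$, and $L\theta_0\in\Sha(E/K)$ has order $m$.

3) For $i\geq1$, $\theta_i$ has order $N$ at $v_i$.

4) For $i<j$, $x_i$ vanishes in $H^1(K_{v_j},Z)$.
\end{proposition}

Define
$$\theta=\theta_0+\sum_{i\geq 1}\frac{nm}{n_i}\theta_i,\qquad
\xi=n\theta,\qquad \xi_i=\frac N{n_i}\theta_i\quad(i\geq1),$$
so that $\xi=n\theta_0+\sum_{i\geq1}\xi_i$. Let $C$ be the torsor with class $\xi$.
Then $\delta_{v_i}=n_i$ for $0\leq i\leq r$, and $\delta_v=1$ at all other places.
The order of $\xi$ is $nm$, because it is divisible by $\delta_{v_0}=n$ and
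$n\xi=L\theta_0$.

The class $\xi$ comes from a $Z$-torsor over $K$. Let $B'$ be the normalization of
$B$ in this torsor (it need not be connected), and let $Y=(B'\times E)/Z$ be the
contracted product. Since $Z$ acts freely on $E$, this is a surface with generic
fiber $C$ over $B$. Lemma \ref{upper} gives
\begin{equation}\label{bound}
|\Br(Y)|\leq\frac{m^2\cdot n^2\cdot|M|^2}{(nm)^2}=|M|^2.
\end{equation}

\begin{lemma}\label{invariants}
The surface $Y$ is minimal of Kodaira dimension one, and
$$\rho(Y)=2,\qquad\alpha(Y)=g,\qquad|\Br(Y)|\cdot\Reg(Y)=m^2.$$
\end{lemma}

\proof
The cover $B'\times E\to Y$ is finite \'etale. Hence $Y$ contains no rational curves,
has Kodaira dimension one, and $\chi(Y,\O_Y)=0$. Translations act trivially on the
cohomology of $E$, so that
$H^*(\bar Y,\Q_l)\cong H^*(\bar B\times\bar E,\Q_l)$ as Galois modules.
This gives $\dim\Pic_Y=g+1$, hence $\alpha(Y)=g$, and
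$$P_2(Y,t)=(1-qt)^2\prod_{i=1}^{2g}(1-\omega_i\pi t)(1-\omega_i\bar\pi t),$$
where the $\omega_i$ are the Frobenius eigenvalues of $J$. They are different from
$\pi,\bar\pi$ because $\Hom_k(J,E)=0$. Thus $\rho(Y)=2$, and the right hand side of
\eqref{AT} is the right hand side of Milne's formula \cite{milne68}
\begin{equation}\label{milne}
|\Sha(E/K)|=q^g\prod_{i=1}^{2g}\Big(1-\frac{\omega_i}{\pi}\Big)
\Big(1-\frac{\omega_i}{\bar\pi}\Big).
\end{equation}
\proofend

\subsection{The Brauer group}
It remains to find a subgroup $M\times M$ in $\Br(Y)$. For $c\mid N$ let
$x_i^{(c)}\in H^1(K,E[c])$ be the image of $x_i$ under multiplication by $N/c$.
It lifts $\frac Nc\theta_i$. For $j\neq i$ there is a point $P_{ij}\in E(K_{v_j})$
with $x_i^{(N)}=\kappa_N(P_{ij})$ at $v_j$, and then $x_i^{(c)}=\kappa_c(P_{ij})$
at $v_j$ for all $c$.

\begin{lemma}\label{orth}
For $i\neq j$ we have $\langle P_{ij},\theta_j\rangle_{v_j}=0$, and
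$x_i^{(c)}\cup x_j^{(c)}=0$ for all $c\mid N$.
\end{lemma}

\proof
Outside $v_i$ and $v_j$ both factors are Kummer classes, and at $v_{\max(i,j)}$ one
of them vanishes. Thus the cup product is trivial outside one place, hence zero.
For $c=N$ its invariant at $v_j$ is $\pm\langle P_{ij},\theta_j\rangle_{v_j}$ by
\eqref{tatepair}.
\proofend

\begin{lemma}\label{const}
The map $\Br(K)\to\Br(C)$ is injective, and the intersection $M'$ of its image with
$\Br(Y)$ is isomorphic to $M$.
\end{lemma}

\proof
The kernel is the cokernel of $\Pic(C)\to\Pic_C(K)$. Let $c=nm$ be the order of
$\xi$. The degrees of the elements of $\Pic_C(K)$ form the group $c\Z$, so that
$\Pic_C(K)$ is generated by the classes $D$ of degree $c$. The pair $(C,D)$ is a
lift of $\xi$ to $H^1(K,E[c])$. As $N/c=n$, it is of the form
$$\kappa_c(P)+x_0^{(c)}+\sum_{i\geq1}\frac{nm}{n_i}x_i^{(c)},\qquad P\in E(K).$$
By \eqref{oneplace} and Lemma \ref{orth}, the summands have trivial obstruction and
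are pairwise orthogonal. By \eqref{quad} we get $\Ob(C,D)=0$, which proves
injectivity.

By \eqref{roquette} and \eqref{brY}, $M'$ consists of the $b\in\Br(K)$ with
$\inv_v(b)\in\frac1{\delta_v}\Z/\Z$ for all $v$. Since $n_i\mid n_0$, the invariants
at $v_1,\ldots,v_r$ can be chosen freely, and they determine the invariant at $v_0$.
\proofend

Let $\Br_1(C)$ be the kernel of $\Br(C)\to\Br(C_{K^s})$, and recall the exact sequence
\begin{equation}\label{HS}
\Br(K)\to\Br_1(C)\to H^1(K,\Pic(C_{K^s})).
\end{equation}
The kernel of $H^1(K,E)\to H^1(K,\Pic(C_{K^s}))$ is generated by $\xi$.
The same holds over $K_v$.

\begin{lemma}\label{lift}
For $1\leq i\leq r$ there is a class $\beta_i\in\Br(Y)\cap\Br_1(C)$ with
$n_i\beta_i=0$, whose image in $H^1(K,\Pic(C_{K^s}))$ is that of $\pm\xi_i$.
\end{lemma}

\proof
Put $c=n_i$ and $y=x_i^{(c)}$, a lift of $\xi_i$. Let $\tilde C$ be the torsor with
class $\tilde\xi=\frac nc\theta$. Since $c\tilde\xi=\xi$, we can identify $C$ with
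$\Pic^c_{\tilde C}$. Then $f:\tilde C\to C$, $Q\mapsto c[Q]$, is an $E[c]$-torsor.
Let $\tau\in H^1(C,E[c])$ be its class, and let $\beta_i\in\Br(C)$ be the image of
$y\cup\tau\in H^2(C,\mu_c)$. It is killed by $c$.

The class $y$ comes from the \'etale group $W=E[c]_\red$. Via the Weil pairing,
$\tau$ defines an extension of $W$ by $\G_m$ on $C$, i.e., a map
$W[-1]\to R\Gamma(C_{K^s},\G_m)$ in the derived category of Galois modules, which
sends $y$ to $\pm\beta_i$. On $H^1$ this map is, up to sign, the inclusion
$W\subseteq E=\Pic^0_C$, by the definition of the Weil pairing. Hence
$\beta_i$ lies in $\Br_1(C)$ and has the stated image, compare
\cite[Thm.\ 4.1.1]{skor}.

By \eqref{brY} we have to show that $\beta_i$ vanishes on every $C_v$.
At $v$ the class $\xi_i$ is equal to $0$ or to $\xi$. By \eqref{HS},
$\beta_i|_{C_v}$ comes from some $b\in\Br(K_v)$, and by \eqref{roquette} it suffices
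to show that $\delta_vb=0$.

Push-forward of divisors gives an exact sequence
$$0\to E[c]\to\Pic_{\tilde C}\stackrel{f_*}{\longrightarrow}\Pic_C\to0$$
whose part of degree one is the torsor $f$. Let
$\partial:\Pic_C(K_v)\to H^1(K_v,E[c])$ be its boundary map. Choose a divisor $z$ of
degree $\delta_v$ on $C_v$ supported on points with separable residue field.
Since $\partial$ is additive and commutes with corestriction, the value of $\tau$ on
$z$ is $\partial z$. The projection formula gives
$$\delta_vb=\beta_i(z)=y\cup\partial z.$$
The torsor $\partial z=f_*^{-1}(z)$ is contained in $\Pic_{\tilde C}^{\delta_v}$, so
that it lifts $\delta_v\tilde\xi\in H^1(K_v,E)$. There are three cases.

If $v$ is none of the $v_j$, then $y$ and $\partial z$ are Kummer classes, hence
orthogonal.

If $v=v_j$ with $j\neq i$, then $y=\kappa_c(P_{ij})$, and $\delta_v\tilde\xi$ is
locally a multiple of $\theta_j$. Thus $y\cup\partial z=0$ by \eqref{tatepair} and
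Lemma \ref{orth}.

If $v=v_i$, then $\delta_v=c$. The map $f_*:C=\Pic^c_{\tilde C}\to\Pic^c_C$ is
$Q\mapsto c[Q]$, so that $\partial z$ is the class of the pair $(C_v,z)$. As $z$ is a
divisor over $K_v$, we get $\Ob(\partial z)=0$. Both $y$ and $\partial z$ lift $\xi$
at $v$, hence $\partial z=y+y'$ with a Kummer class $y'$. We have $\Ob(y)=0$ and
$y\cup y=0$ by \eqref{oneplace}, and $\Ob(y')=0$. Now \eqref{quad} gives
$y\cup y'=0$, and therefore $y\cup\partial z=0$.
\proofend

We can now prove Theorem \ref{mainth}. Assume that $\sum_{i\geq1}c_i\beta_i\in M'$
for some integers $c_i$. Then $\sum\pm c_i\xi_i=c_0\xi$ for some $c_0$.
Localizing at $v_0$ we see that $n\mid c_0$, and then localizing at $v_i$ we see
that $n_i\mid c_i$. Thus the $\beta_i$ generate a subgroup isomorphic to $M$ which
meets $M'$ trivially. By \eqref{bound} we obtain $\Br(Y)\cong M\times M$, and
Lemma \ref{invariants} gives the remaining statements.

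\section{Choosing the places}

In this section we prove Proposition \ref{classes}. Choosing places one after the
other to control the period-index obstruction is a method used by
Clark and Sharif \cite{cs}; in addition we have to make $L\theta_0$ a given
element of $\Sha(E/K)$.

For a finite \'etale subgroup $W\subseteq E$ and a place $v$ we have the localization
sequence
$$H^1(B-v,W)\stackrel{r_v}{\longrightarrow}H^2_v(B,W)\to H^2(B,W),$$
in which $H^2_v(B,W)=H^1(K_v,W)/H^1(\O_v,W)$. Since $(E/W)(K_v)=(E/W)(\O_v)$, and
$H^1(\O_v,E)=0$ by Lang's theorem, $H^1(\O_v,W)$ is the kernel of
$H^1(K_v,W)\to H^1(K_v,E)$. Hence the image of $x\in H^1(B-v,W)$ in $H^1(K,E)$ is
locally trivial outside $v$, and its order at $v$ is the order of the residue
$r_v(x)$. We will find $x_i$ in $H^1(B-v_i,Z)$, so that 1) holds.

Let $k'$ be a finite extension of $k$ over which $Z$ is constant. All places chosen
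below satisfy $k'\subseteq k(v)$. Write $L=L'p^s$ with $p\nmid L'$, and $N'=L'm$.
Since $E$ is ordinary, $Z=E[N']\times W_p$ with a form $W_p$ of $\Z/p^s$.

\begin{lemma}\label{ppart}
If $k'\subseteq k(v)$, then $H^1(B-v,W_p)$ contains a class whose residue has
order $p^s$.
\end{lemma}

\proof
We can assume $s\geq 1$. By local class field theory,
$H^2_v(B,W_p)\cong\Hom_{cont}(\O_v^\times,\Z/p^s)$ is a free $\Z/p^s$-module of
infinite rank. As $H^2(B,W_p)$ is finite, two basis elements have the same image in
it, and their difference is a residue.
\proofend

Once $v_i$ is chosen, we take such a class as the $p$-component of $x_i$. Since
$p\nmid m$, it remains to construct the prime-to-$p$ components, with $L',N'$ in
place of $L,N$ in 2) and 3).

For $c\mid N'$ let $S_c$ be the finite group $H^1(B,E[c])$. By global and local
duality \cite[II \S1, \S3]{adt} and the Weil pairing,
$$H^2(B,E[c])\cong S_c^*,\qquad H^2_v(B,E[c])\cong H^1(k(v),E[c])^*,$$
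and the map between them is dual to the restriction $S_c\to H^1(k(v),E[c])$.
If $k'\subseteq k(v)$, then evaluation at Frobenius identifies the last group with
$E[c](\bar k)$.

\begin{lemma}\label{first}
Let $u\in H^1(B,E[m])$. There is a place $v$ with $k'\subseteq k(v)$ and a class
$x\in H^1(B-v,E[N'])$ whose residue has order $L'$, and whose image under
$L':E[N']\to E[m]$ is $u$.
\end{lemma}

\proof
Let $\partial u\in H^2(B,E[L'])=S_{L'}^*$ be the boundary of $u$ for the sequence
$$0\to E[L']\to E[N']\to E[m]\to0.$$
Since $\End(E)=\Z[\pi]$, Frobenius is not a scalar on $E[l]$ for any $l\neq p$. By
Nakayama's lemma, the Galois module $E[L'](\bar k)^*$ is generated by one element
$\lambda$. Then $\lambda$ has order $L'$, and $\ker\lambda$ contains no non-zero
Galois submodule.

Let $\Pi=\pi_1(B_{k'})$. Each $\sigma\in S_{L'}$ restricts to a homomorphism
$\Pi\to E[L'](\bar k)$ whose image is a Galois submodule. Consider the homomorphism
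$$\Phi:\Pi\to S_{L'}^*,\qquad\Phi(\gamma)(\sigma)=\lambda(\sigma(\gamma)).$$
If $\sigma$ is annihilated by $\Phi(\Pi)$, then $\sigma(\Pi)\subseteq\ker\lambda$.
Hence $\sigma|_\Pi=0$, and $\sigma$ comes from $H^1(k,E[L'])$. For such $\sigma$ we
have $\partial u\cup\sigma=\pm u\cup\partial'\sigma=0$, because the boundary
$\partial'\sigma$ for the dual sequence comes from $H^2(k,E[m])=0$. It follows that
$\partial u=\Phi(\gamma)$ for some $\gamma\in\Pi$.

By Chebotarev's theorem, the image of $\gamma$ in the finite group
$\pi_1(B)/\bigcap_\sigma\ker(\sigma|_\Pi)$ is a Frobenius element at some place $v$.
Then $k'\subseteq k(v)$, and $\lambda$ defines an element of $H^2_v(B,E[L'])$ of order
$L'$ which maps to $\partial u$.

Choose a short exact sequence of injective resolutions of the three sheaves, and lift
a cocycle representing $u$ to a cochain $\tilde u$ on $B$ for $E[N']$. Its coboundary
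represents $\partial u$. After changing $\tilde u$ by a cochain for $E[L']$, this
coboundary is supported at $v$ and represents $\lambda$. The restriction of
$\tilde u$ to $B-v$ is then a cocycle, and its class $x$ lifts $u$. The residue of
$x$ is the image of $\lambda$ in $H^2_v(B,E[N'])$, which has order $L'$ because
$H^1_v(B,E[m])=0$.
\proofend

We apply Lemma \ref{first} to a lift $u$ of an element of order $m$ of
$\Sha(E/K)=H^1(B,E)$. This gives $v_0$ and $x_0$ satisfying 2).

Assume that $x_0,\ldots,x_{j-1}$ have been constructed, including their
$p$-components. Since $Z$ is \'etale, there is a finite Galois extension of $K$
containing $k'$ which kills these classes and all elements of $S_{N'}$. Let $v_j$ be
a new place which splits completely in it. Then 4) holds. Moreover the restriction
$S_{N'}\to H^1(k(v_j),E[N'])$ is zero, so that every element of
$H^2_{v_j}(B,E[N'])\cong(\Z/N')^2$ is a residue. We choose a class whose residue has
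order $N'$ and obtain 3). This proves Proposition \ref{classes}.

\section{Tate-Shafarevich groups with two generators}

Let $B$ be a curve and $E$ be any elliptic curve over $k$ with $\Hom_k(J,E)=0$.
By Milne \cite{milne68}, the group $\Sha(E/K)\cong\Ext^1_k(J,E)$ is finite. Hence for
every prime $l$, including $l=p$, we have
\begin{equation}\label{hom}
\Sha(E/K)[l]\cong\Hom_k(J[l],E[l]),
\end{equation}
see \cite[Cor.\ 2.2]{bc}. Biswas and Creutz decompose the Tate module of an
Artin-Schreier curve into character spaces, and make this group large by having many
Frobenius orbits of characters. We use the same decomposition with only one orbit.
Curves whose Frobenius permutes the factors of the Jacobian cyclically were used
in \cite{bds} to obtain large ranks.

\begin{lemma}\label{singer}
For every $e\geq1$ there is a subgroup $G\subseteq\bar k$ of order $p^e$ such that
$F$ permutes the non-zero elements of $G$ transitively, and also the non-trivial
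characters of $G$.
\end{lemma}

\proof
Let $\mu=\sum c_iT^i\in\F_p[T]$ be the minimal polynomial of a generator of
$\F_{p^e}^\times$. The polynomial $\sum c_iz^{q^i}$ is separable of degree $q^e$,
hence it has a non-zero root $z_0$. The $\F_p[F]$-module $G$ generated by $z_0$ is
isomorphic to $\F_p[T]/(\mu)=\F_{p^e}$. Thus $F$ acts on $G$ as multiplication by a
generator of $\F_{p^e}^\times$, and by the trace pairing the same holds for the dual
of $G$.
\proofend

Let $d=p^e-1$, let $k_d$ be the extension of $k$ of degree $d$, and let
$h(z)=\prod_{\gamma\in G}(z-\gamma)\in k[z]$, a separable additive polynomial.
We consider the curve
$$B:\quad h(z)=\varphi(x)$$
together with an elliptic curve $E/k$ in the following three cases:
$$\begin{array}{c|c|c|c|c}
&&\varphi(x)&E&g\\
\hline
\text{(a)}&p\ \text{odd}&x^2&\text{ordinary}&d/2\\
\text{(b)}&p=2,\ e\ \text{odd}&cx^3&\text{ordinary}&d\\
\text{(c)}&p=2&x+x^{-1}&\pi^2=-q&d
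\end{array}$$
The constant $c\in k^\times$ will be chosen, and the genus calculated, in the
following proof. Case (c) is only needed in Section 5.

\begin{proposition}\label{twogen}
In each case $\Hom_k(J,E)=0$ and $\Sha(E/K)\cong(\Z/m)^2$ for some $m$ prime to $p$.
In the cases (a) and (b) we have, for fixed $E$ and $e\to\infty$,
$$\log m^2=g\log q+O(\log g).$$
\end{proposition}

\proof
Over $k_d$, the curve $B$ is a Galois cover of the $x$-line with group $G$. It is
totally ramified at $x=\infty$, because the pole order of $\varphi$ is prime to $p$.
Let $\psi$ be a non-trivial character of $G$, and let $w=w(z)\in k_d[z]$ be a separable
additive polynomial with kernel $\ker\psi$ such that $w(G)=\F_p$. Comparing roots we
get $w^p-w=a\,h(z)$ for some $a\in k_d^\times$. Hence the quotient of $B$ by
$\ker\psi$ is
$$B_\psi:\quad w^p-w=a\varphi(x),$$
which has genus $(p-1)/2$ in case (a), and genus one in the cases (b) and (c).

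Let $l\neq p$ and let $\Lambda$ be the ring of integers of $\Q_l(\mu_p)$. Then
$$T_lJ\otimes\Lambda=\bigoplus_{\psi\neq1}T_\psi,$$
where $T_\psi$ is the $\psi$-part of the Tate module of the Jacobian of $B_\psi$.
By Lemma \ref{singer}, $F$ permutes the $d$ summands cyclically. Thus $T_\psi$ has
rank one in case (a) and rank two otherwise, which gives the genus. Moreover, for any
fixed $\psi$,
\begin{equation}\label{induced}
\Hom_k(J[l],E[l])\otimes\Lambda\cong\Hom_{\Lambda[F^d]}(T_\psi/l,\,E[l]\otimes\Lambda),
\end{equation}
and the characteristic polynomial of $J$ is $\prod_\gamma(X^d-\gamma)$, where $\gamma$
runs through the eigenvalues of $F^d$ on $T_\psi$.

We claim that \eqref{induced} has dimension at most two. This is clear if $T_\psi$ has
rank one. If it has rank two, it suffices that $F^d$ is not a scalar on one of
$T_\psi/l$ and $E[l]$, because then this module and its dual are cyclic.

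(a) Here $-\gamma$ is a quadratic Gauss sum over $k_d$, so that $\gamma^2=\pm q^d$ and
$J$ is supersingular.

(b) The curve $B_\psi$ is $w^2+w=acx^3$, so that $J$ is supersingular. If $q$ is not a
square, we take $c=1$. As $d$ is odd, cubing is bijective on $k_d$, hence $F^d$ has
trace zero on $T_\psi$, and it is not a scalar modulo any odd prime. If $q$ is a
square, then $k$ contains non-cubes. They remain non-cubes in $k_d$ because
$3\nmid d$, so we can choose $c$ such that $ac$ is not a cube in $k_d$. Then $B_\psi$
is a non-trivial cubic twist of $w^2+w=x^3$, and its Frobenius is $\pm q^{d/2}\zeta$
for an automorphism $\zeta$ of order three. The discriminant $-3$ of $\Z[\zeta]$ is
square-free, hence $\zeta$ is not a scalar modulo $l$.

(c) The double cover $B_\psi\to\mathbb P^1$ has two branch points, so that $B_\psi$
and $J$ are ordinary, whereas $E$ is supersingular. As $d$ is odd, $\pi^d$ has trace
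zero, and it is not a scalar modulo any odd prime.

This proves the claim. In all cases one of $J$ and $E$ is ordinary and the other is
supersingular, hence $\Hom_k(J,E)=0$ and $\Hom_k(J[p],E[p])=0$. By \eqref{hom}, the
group $\Sha(E/K)$ has order prime to $p$ and is generated by two elements. The
Cassels-Tate pairing on it is non-degenerate and alternating \cite[I \S6]{adt}, so
that it is isomorphic to $(\Z/m)^2$.

Finally, \eqref{milne} becomes
\begin{equation}\label{msize}
m^2=q^g\prod_\gamma\Big(1-\frac\gamma{\pi^d}\Big)\Big(1-\frac\gamma{\bar\pi^d}\Big).
\end{equation}
In the cases (a) and (b) the product has at most four factors, each of the form
$1-\zeta\epsilon^{\pm d}$ with $\zeta^{12}=1$ and $\epsilon=\sqrt q/\pi$. The absolute
value of such a factor lies between $2^{-11}|1-\epsilon^{12d}|$ and $2$. Since $E$ is
ordinary, $\epsilon$ is not a root of unity, and Baker's theorem
\cite[Thm.\ 3.1]{baker} gives $\log|1-\epsilon^{12d}|=O(\log d)$.
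\proofend

\begin{theorem}\label{gauss}
Let $M$ be a finite abelian group. There is a sequence of minimal surfaces $Y$ over
$k$, of Kodaira dimension one and with $\rho(Y)=2$, such that
$\alpha(Y)\to\infty$,
$$\Br(Y)\cong M\times M,\qquad\text{and}\qquad
\log\Reg(Y)=\alpha(Y)\log q+O(\log\alpha(Y)).$$
\end{theorem}

\proof
By \cite[Thms.\ 4.1, 4.2]{waterhouse} there is an ordinary elliptic curve $E/k$ of
trace one with $\End(E)=\Z[\pi]$. We apply Theorem \ref{mainth} to the curves of case
(a) or (b) of Proposition \ref{twogen}, and let $e$ tend to infinity.
\proofend

The proof shows that $\alpha(Y)$ can be any number $(p^e-1)/2$ with $e\geq2$ if $p$
is odd, and any number $2^e-1$ with odd $e\geq3$ if $p=2$. If $M=0$, then $Y\to B$ is
a torsor under $E$, and $p_g(Y)=\alpha(Y)$.

\begin{example}
In case (a) the characteristic polynomial $X^{2g}-\gamma$ of $J$ has constant term
$q^g$, so that \eqref{msize} gives $m=|\pi^g+\bar\pi^g|$. For $q=3$, $E$ of trace one,
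and $e=2,3$, we obtain surfaces over $\F_3$ with the following invariants:
$$\begin{array}{c|c|c|c|c}
e&p_g(Y)&\rho(Y)&\Reg(Y)&|\Br(Y)|\\
\hline
2&4&2&7^2&1\\
3&13&2&1559^2&1
\end{array}$$
For $e=2$ the base curve is $x^2=z^9+z^3-z$.
\end{example}

\section{Regular surfaces}

To get surfaces fibered over the projective line we pass to a quadratic twist.

\begin{theorem}\label{regular}
There are minimal surfaces $Y$ over $k$ with $\Br(Y)=0$, $H^1(Y,\O_Y)=0$, and
arbitrarily large geometric genus.
\end{theorem}

\proof
If $p$ is odd, we take case (a) with $E$ of trace one. If $p=2$, we take case (c); an
elliptic curve of trace zero exists by \cite[Thm.\ 4.1]{waterhouse}. As
$\Hom_k(J,E)=0$, the group $E(K)=E(k)$ has order $q$ and $q+1$, respectively, which is
odd.

The field $K$ is a separable quadratic extension of $K_0=k(z)$, with involution
$x\mapsto-x$ and $x\mapsto x^{-1}$, respectively. Let $A/K_0$ be the corresponding
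twist of $E$. Since $A(K)\cong E(K)$ has odd order, $H^1(\Gal(K/K_0),A(K))$ vanishes,
and restriction embeds $\Sha(A/K_0)$ into $\Sha(E/K)\cong(\Z/m)^2$. The Cassels-Tate
pairing shows that $\Sha(A/K_0)\cong(\Z/m')^2$ for some $m'$. Let $Y\to\mathbb P^1$ be
the relatively minimal regular model of an element of order $m'$. All local indices
are one, so that $\Br(Y)=0$ by Lemma \ref{upper}.

Over every completed local ring of $\mathbb P^1$, $Y$ is isomorphic to the minimal
regular model of $A$. Hence $Y$ has no multiple fibers, and $\chi=\chi(Y,\O_Y)$ is
one twelfth of the degree of the minimal discriminant of $A$. The involution has a
fixed point on $B$ above each of the $p^e$ roots of $h$. At these points inertia acts
on $T_lA$ through a non-trivial quadratic character, so that $A$ has bad reduction.
Thus $\chi\geq p^e/12$.

By the canonical bundle formula \cite[Thm.\ 2]{bm}, the first direct image of $\O_Y$
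is $\O(-\chi)$, and $\omega_Y$ is the pull-back of $\O(\chi-2)$. Therefore
$H^1(Y,\O_Y)=0$ and $p_g(Y)=\chi-1$, and $Y$ is minimal as soon as $\chi\geq2$.
\proofend

\end{document}
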